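\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Algebraic Holography and the Counting of States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\HH{\mathcal{H}}\def\DD{\mathcal{D}}\def\KK{\mathcal{K}}\def\NN{\mathcal{N}}
\def\Om{\Omega}\def\om{\omega}\def\eps{\varepsilon}
\def\Tr{\operatorname{Tr}}\def\Ad{\operatorname{Ad}}
\def\qed{\hspace*{\fill}$\square$}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1:} {\sl #2}\par\medskip}
\newcommand{\sub}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small We prove that a causal covariant theory on
2+1-dimensional anti-deSitter space has more states than Cardy's law allows for
its boundary as soon as it has one non-trivial observable in one double-cone:
$\log\Tr e^{-\beta H}\geq c\,\beta^{-1}\log\log\beta^{-1}$ for small $\beta$.
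No point-like fields, stress-energy tensor or additivity are assumed. The
result rests on a general theorem that a twist gap is incompatible with Cardy
growth. For the boundary theory it follows that Cardy growth alone implies the
existence of chiral observables and the time-slice axiom.}

\section{Introduction and results}

The holographic principle \cite{tH} asserts that a theory of gravity has only
as many degrees of freedom as a field theory on the boundary of space-time.
Rehren's algebraic holography \cite{R} establishes a bulk--boundary
correspondence without any reference to gravity. It identifies the algebra
$B(W)$ of a wedge $W$ in anti-deSitter space $AdS_{1,s}$ with the algebra $A(I)$
of the double-cone $I$ in which $W$ meets the boundary. The two nets share their
Hilbert space, their conformal Hamiltonian $H$, and hence the partition function
$$Z(\beta)=\Tr e^{-\beta H}\in[1,\infty].$$

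The correspondence does not say whether the bulk theory is a local one. This
depends on the algebras of bulk double-cones $O$,
$$B(O)=\bigcap_{W\supset O}B(W).$$
In 1+1 dimensions they are non-trivial \cite{R}. In higher dimensions Rehren
argued that they contain no quantum observables if the boundary algebras are
additive along Cauchy surfaces, as one expects when the Hamiltonian is the
integral of a local density. He left a closer analysis open. His criterion is an
assumption on the dynamics, and the number of degrees of freedom does not enter
it.

It has long been expected that this number alone decides the matter. Schroer
\cite{S} argued that a point-like bulk theory has too many degrees of freedom
for a physical boundary theory. Kay and Ort\'iz \cite{KO}, following up a puzzle
of Arnsdorf and Smolin \cite{AS}, argued from the finiteness of the boundary
entropy that the dual of an ordinary conformal theory cannot be a field theory.
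The expectation is confirmed for free bulk fields, whose boundary values are
generalized free fields \cite{DR} with a volume law for the mutual information
\cite{BCM}. The idea that the time-slice axiom is tied to the size of phase
space is older still \cite{HS}. We know of no proof that starts from the
observable algebras of a general theory.

In this note we give one in 2+1 dimensions. There the normal behaviour of a
boundary theory is Cardy's, $\log Z(\beta)=O(\beta^{-1})$ \cite{C}. The obvious
attempt to exceed it, by exciting copies of $O$ on a time slice, yields only the
order $\beta^{-1}$, because that is the number of copies with energy below
$\beta^{-1}$. Nor can one appeal to the short-distance behaviour of a field,
since we assume nothing about regions smaller than $O$.

Let us fix the setting. The boundary of $AdS_{1,2}$ is a torus, covered by the
Einstein cylinder. Its double-cones are products $I=I_u\times I_v$ of intervals
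in two light-ray coordinates. The symmetry group is $G=G_u\times G_v$, each
factor being the universal covering of the M\"obius group. We write $P_u$ and
$K_u$ for the generators of $u\mapsto u+t$ and $u\mapsto u/(1-tu)$, and likewise
for $v$, and we put
$$H_u=\tfrac12(P_u+K_u),\qquad P=P_u+P_v,\qquad K=K_u+K_v,\qquad H=H_u+H_v .$$
Thus $H$ is the anti-deSitter Hamiltonian in units of the curvature radius. In a
positive-energy representation all these operators are positive. A {\em net}\/
is an isotonous, causal, $G$-covariant net of von Neumann algebras on the
double-cones of the cylinder, with positive energy and a cyclic vacuum vector
$\Om$ which is the only invariant vector up to a factor. The vacuum theories of
\cite{R} live on $AdS_{1,2}$ proper. They give nets for which $G$ acts through
$SO_0(2,2)$, so that $H_u$ and $H_v$ have spectrum in $\frac12\mathbb{N}_0$.
General nets correspond to theories on the universal covering of $AdS_{1,2}$.

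Our results rest on a theorem about a single algebra, which one should think of
as that of the forward light-cone $V_+=\{u>0,\,v>0\}$. Let $U$ be a
positive-energy representation of $G$ on $\HH$ with an invariant unit vector
$\Om$. We call a von Neumann algebra $M$ on $\HH$ a {\em light-cone algebra}\/ if
\begin{itemize}
\item $\Om$ is cyclic and separating for $M$;
\item $U(g)MU(g)^*\subset M$ whenever $gV_+\subset V_+$;
\item $M$ contains a self-adjoint $h_0\notin\CC1$ for which
$g\mapsto U(g)h_0U(g)^*$ is smooth in norm.
\end{itemize}

\stmt{Theorem}{Suppose that $\HH$ carries a light-cone algebra, and that on
$\Om^\perp$ the operator $H_v$ is injective and $H_u\geq\tau>0$. Then
\begin{equation}\label{qual}
\lim_{\beta\to0}\ \beta\log Z(\beta)=\infty .
\end{equation}
If also $H_v\geq\tau$ on $\Om^\perp$, there is $c>0$ such that for all small
$\beta$
\begin{equation}\label{quant}
\log Z(\beta)\geq c\,\beta^{-1}\log\log\beta^{-1}.
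\end{equation}}

In the usual terminology, a twist gap excludes Cardy growth. For the bulk theory
this has the following consequence, which is our main result.

\stmt{Corollary 1}{If a vacuum theory on $AdS_{1,2}$ has $B(O)\neq\CC1$ for one
double-cone $O$, of whatever size, then (\ref{quant}) holds. Hence the
holographic dual of a boundary theory with Cardy growth has no observables in any
double-cone. On the universal covering, $B(O)\neq\CC1$ implies (\ref{qual}) if
$0$ is isolated in the spectrum of $H_u$ or of $H_v$, and (\ref{quant}) if it is
isolated in both.}

Thus in 2+1 dimensions the dynamical hypothesis of \cite{R} can be replaced by a
count of the eigenvalues of $H$. A local bulk theory and the holographic number
of degrees of freedom exclude each other, whatever the interaction.

The second consequence concerns the boundary alone. A local observable is called
{\em chiral}\/ if it is invariant under $G_u$ or under $G_v$ \cite{R2}.

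\stmt{Corollary 2}{Let $A$ be a net for which $0$ is isolated in the spectrum of
$H_u$ or of $H_v$, as is automatic in the setting of \cite{R}. Suppose that
$\liminf_{\beta\to0}\beta\log Z(\beta)<\infty$. Then every local observable
which commutes with all chiral observables is a multiple of $1$. Moreover, the
time-slice axiom holds: the algebras of any family of double-cones covering a
Cauchy surface of the cylinder generate all bounded operators.}

In particular a non-trivial net of this kind has non-trivial chiral observables.
One cannot ask for a stress-energy tensor among them, since the derivatives of
the $U(1)$ current have Cardy growth and no such tensor \cite{Ko}.

The proof of the Theorem constructs mixed states with too much entropy for their
energy. Weak random unitaries in $M$ produce an entropy of order $a$ at an
energy cost of order $a$. If they are spread over many scales of $v$, the
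absence of chiral vectors makes their traces in $M$ average out, so that the
state on $M$ remains close to the vacuum however large $a$ is. A further unitary
restores the vacuum on $M$ to a fixed accuracy within a time of order one. The
cycle can then be repeated indefinitely, and $a$ plays the role of an
arbitrarily large central charge.

The restoring unitary is a Connes cocycle. The formula for its energy cost is
due to Ceyhan and Faulkner \cite{CF}, who proved it to establish a conjecture of
Wall \cite{Wa}; see also \cite{HL}. It is our one deep input. The use of
$\Delta^{1/4}$ to turn translations into contractions is familiar from
\cite{BDL}, and the picture that a twist gap makes excitations at large relative
boost independent comes from the large-spin bootstrap \cite{LS}.

\section{Counting of states}

In Sects.\ 2.1--2.4 we assume the hypotheses of the Theorem. The letter $C$
denotes constants which depend only on $(M,U,\Om)$. Scalar products are linear
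in the second argument. We write $\om$ for the vacuum state on $M$, $\Delta$ and
$J$ for its modular operator and conjugation, and $\sigma_s=\Ad\Delta^{is}$.

For $t\geq0$ the unitaries $e^{itP_u}$, $e^{itP_v}$, $e^{-itK_u}$, $e^{-itK_v}$
map $M$ into itself. By Borchers' theorem \cite{Bo}, $J$ therefore commutes with
the four generators, and
\begin{equation}\label{bor}
\Delta^{-is}P_u\Delta^{is}=e^{2\pi s}P_u,\qquad
\Delta^{-is}K_u\Delta^{is}=e^{-2\pi s}K_u ,
\end{equation}
and likewise for $v$. Let $\Gamma$ implement the dilatation $v\mapsto e\cdot v$.
It preserves $M$ and $\Om$, so it commutes with $\Delta$ and $J$. It also
commutes with $G_u$, and $\Gamma^{-1}P_v\Gamma=e^{-1}P_v$,
$\Gamma^{-1}K_v\Gamma=eK_v$.

A positive-energy representation of a M\"obius group is a direct integral of
trivial and of lowest weight representations. In the latter the generators of
translations and rotations are injective, and no non-trivial dilatation has a
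fixed vector. Hence $P_u$ is injective on $\Om^\perp$, and $\Gamma$ has no fixed
vector there.

\sub{2.1 Two estimates for the M\"obius group}

In the following lemma $P$, $K$ and $H=\frac12(P+K)$ are the generators of any
positive-energy representation of one M\"obius group. We shall apply it to
$G_u$, to $G_v$ and to the diagonal subgroup. Since $H$ is essentially
self-adjoint on the smooth vectors, $2H$ is the form sum of $P$ and $K$.

\stmt{Lemma 1}{(a) Let $\xi\in D(K^{1/2})$. If ${\rm Im}\,z>0$, or if $z$ is
real and $\xi\in D(P^{1/2})$, then
$$\|K^{1/2}e^{izP}\xi\|\leq\|K^{1/2}\xi\|+|z|\,\|P^{1/2}e^{izP}\xi\| .$$
(b) If $H\geq\tau>0$, there are $C$ and $\gamma\in(0,\frac14]$, depending only
on $\tau$, such that
$$\|e^{-tP}\xi\|\leq C\,t^{-\gamma}\|(1+K)^{1/2}\xi\|\qquad(t>0).$$}

{\it Proof.} (a) It suffices to treat the representation of lowest weight
$\ell>0$. It acts on $L^2(\RR_+,p^{2\ell-1}dp)$ with $P=p$ and
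$K=-p\partial_p^2-2\ell\partial_p$. The functions $p^ke^{-wp}$ with
${\rm Re}\,w>0$ are smooth vectors. Their span contains the eigenvectors of $H$
and is a core for $K^{1/2}$ and for $H^{1/2}$. On this span
$\|K^{1/2}g\|^2=\int p^{2\ell}|g'|^2dp$, and the inequality follows from
$(e^{izp}g)'=e^{izp}(g'+izg)$. It extends by closure.

(b) By a dilatation, $\frac12(rP+r^{-1}K)$ is unitarily equivalent to $H$ for
every $r>0$. Optimizing over $r$ gives
$\tau\|\psi\|^2\leq\|P^{1/2}\psi\|\,\|K^{1/2}\psi\|$. Normalize
$\|(1+K)^{1/2}\xi\|=1$ and put
$$f(t)=\|e^{-tP}\xi\|^2,\qquad q(t)=\|P^{1/2}e^{-tP}\xi\|^2=-\tfrac12f'(t).$$
As $f$ is convex, $tq(t)\leq f(t/2)-f(t)\leq1$. With $\psi=e^{-tP}\xi$, part (a)
gives $\tau f\leq\sqrt q+tq$. Hence
$$(1+\tau)f(t)\leq f(t/2)+t^{-1/2}.$$
Choose $\gamma\leq\frac14$ with $4^\gamma<1+\tau$, and $C'\geq1$ with
$4^\gamma C'+1\leq(1+\tau)C'$. The bound $f(t)\leq C't^{-2\gamma}$ is trivial for
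$t\leq1$, and for $t>1$ it propagates from $t/2$ to $t$. \qed

\sub{2.2 Production of entropy}

Let $\DD=D(K_u^{1/2})\cap\Om^\perp$, a Hilbert space with the norm
$\|\theta\|_+=\|(1+K_u)^{1/2}\theta\|$. We call a density matrix $\rho$ on $\HH$
{\em admissible}\/ if it has finite rank, the expectation values $\ev P_\rho$ and
$\ev K_\rho$ are finite, and its restriction $\varphi$ to $M$ is faithful and of
the form
\begin{equation}\label{dev}
\varphi(x)=\ev{\Om+\theta,\Delta^{1/4}x\Om}\qquad(x\in M)
\end{equation}
with $\theta\in\DD$. The vector $\theta$ is unique, and we call it the
{\em deviation}\/ of $\rho$. The vacuum is admissible with deviation $0$. We have
\begin{equation}\label{close}
|\varphi(x)-\om(x)|\leq\|\theta\|\,\|x\|,\qquad
S(\varphi\|\om)\leq\log(1+\|\theta\|^2)\leq\|\theta\|^2 .
\end{equation}
The first bound holds because $\|\Delta^{1/4}x\Om\|\leq\|x\|$. The second says
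that Araki's relative entropy is at most the sandwiched R\'enyi divergence of
order two \cite{Je}, which equals $\log\|\Om+\theta\|^2$. We write $S(\rho)$ for
the von Neumann entropy of $\rho$ on $\HH$.

\stmt{Lemma 2}{There are positive constants $c_0,C_0,\lambda,\delta_0$, and for
every $a\geq1$ a sequence $s_N\to0$, with the following property. Let
$N\geq C_0a$, and let $\rho$ be admissible with
$e^{\lambda a}(\|\theta\|_++s_N)\leq\delta_0$. Then there is an admissible
$\rho'$ with
\begin{gather*}
S(\rho')\geq S(\rho)+c_0a,\qquad
\|\theta'\|_+\leq e^{\lambda a}(\|\theta\|_++s_N),\\
\ev P_{\rho'}\leq\ev P_\rho+C_0a,\qquad
\ev K_{\rho'}\leq\ev K_\rho+C_0a\,e^N .
\end{gather*}
If $H_v\geq\tau$ on $\Om^\perp$, then $s_N\leq Ca^2N^{-1/2}$.}

{\it Proof.} Put $h=\int e^{-s^2}\sigma_s(h_0)\,ds$. This is a self-adjoint
element of $M$, entire for the modular group. It is not a scalar, because
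$h\Om=\sqrt\pi\,e^{-(\log\Delta)^2/4}h_0\Om$. By (\ref{bor}) and the Gaussian
decay, $h$ and $b=\sigma_{-i/4}(h)$ are norm differentiable under the flows of
$P_u,P_v,K_u,K_v$. So they preserve the domains of these generators and have
bounded commutators with them.

Let $h_j=\Gamma^jh\Gamma^{-j}$ and $\eps^2=a/N$. We obtain $\rho'$ by applying
successively, for $j=1,\dots,N$, the operations
\begin{equation}\label{kick}
\rho\mapsto\tfrac12(\rho_++\rho_-),\qquad
\rho_\pm=e^{\pm i\eps h_j}\rho\,e^{\mp i\eps h_j}.
\end{equation}
They preserve finite rank and faithfulness on $M$.

\smallskip{\it Energy.} Let $F$ be one of the four generators. The average of
$e^{\mp i\eps h_j}Fe^{\pm i\eps h_j}$ over both signs differs from $F$ by an
operator of norm at most $\eps^2\|h\|\,\|[F,h_j]\|$, since the first order
cancels. The norm of $[F,h_j]$ is independent of $j$ for $P_u$ and $K_u$. It is
proportional to $e^{-j}$ for $P_v$ and to $e^j$ for $K_v$. Summing over $j$
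gives both energy bounds.

\smallskip{\it Deviation.} Put $Q=b-JbJ$. For $x\in M$ we have
$xh\Om=J\sigma_{-i/2}(h)Jx\Om$, and hence
$$\Delta^{1/4}[h,x]\Om=Q\,\Delta^{1/4}x\Om .$$
Taking $x=1$ shows $Q\Om=0$, so the range of $Q^*$ lies in $\Om^\perp$. The
operator $Q^*$ has bounded commutators with the four generators. In particular
it is bounded on $D(K_u)$, and by interpolation on $D(K_u^{1/2})$.

The operation (\ref{kick}) replaces $\varphi$ by
$\varphi\circ\cos(\eps\,{\rm ad}\,h_j)$. It therefore applies
$\Gamma^j\cos(\eps Q^*)\Gamma^{-j}$ to the vector $\Om+\theta$ in (\ref{dev}).
Write $\cos(\eps Q^*)=1+\eps^2L$. For $\eps\leq1$ the norm of $L$ on
$D(K_u^{1/2})$ is at most a constant $\lambda$, and
$$L\Om=\zeta+O(\eps^2)\quad\hbox{in }\DD,\qquad\zeta=-\tfrac12Q^{*2}\Om .$$
With $L_j=\Gamma^jL\Gamma^{-j}$ and $\theta_0=\theta$, the successive deviations
obey
$$\theta_j=\theta_{j-1}+\eps^2L_j\theta_{j-1}+\eps^2\Gamma^jL\Om .$$
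Put $\chi_j=\eps^2\sum_{i=1}^j\Gamma^iL\Om$ and $s_N=\max_{j\leq N}\|\chi_j\|_+$.
Then
\begin{equation}\label{sN}
s_N\leq\frac aN\max_{j\leq N}\Big\|\sum_{i=1}^j\Gamma^i\zeta\Big\|_+
+\frac{Ca^2}N .
\end{equation}
Now $\Gamma$ is unitary on $\DD$ and has no fixed vector there. So $s_N\to0$ by
the mean ergodic theorem. The differences $r_j=\theta_j-\chi_j$ satisfy
$r_j=r_{j-1}+\eps^2L_j(r_{j-1}+\chi_{j-1})$, whence
$$\|r_j\|_++s_N\leq(1+\lambda\eps^2)(\|r_{j-1}\|_++s_N).$$
It follows that
\begin{equation}\label{allj}
\|\theta_j\|_+\leq e^{\lambda a}(\|\theta\|_++s_N)\leq\delta_0
\qquad(0\leq j\leq N).
\end{equation}

\smallskip{\it Entropy.} The operator $y=i[P_u,h]$ belongs to $M$, being the
right derivative of $\Ad e^{itP_u}(h)$ at $t=0$. Since $h\Om\notin\CC\Om$,
$$\om(i[y,h])=2\ev{h\Om,P_uh\Om}=:2\kappa>0 .$$
Put $\delta_0=\kappa/\|[y,h]\|$ and $y_j=\Gamma^jy\Gamma^{-j}$. By (\ref{close})
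and (\ref{allj}), the state to which the $j$-th operation is applied satisfies
$\varphi(i[y_j,h_j])\geq\kappa$. Therefore
$$\Tr(\rho_+-\rho_-)y_j\geq2\eps\kappa-C\eps^3\geq\eps\kappa ,$$
provided $C_0$ is so large that $N\geq C_0a$ makes $\eps$ small enough. Let
$\bar\rho=\frac12(\rho_++\rho_-)$. Both $\rho_\pm$ have the entropy of $\rho$,
so Pinsker's inequality gives
$$S(\bar\rho)-S(\rho)=\tfrac12\sum_\pm S(\rho_\pm\|\bar\rho)
\geq\tfrac18\|\rho_+-\rho_-\|_1^2\geq\frac{\kappa^2}{8\|y\|^2}\,\eps^2 .$$
Summing over $j$ gives the entropy bound with $c_0=\kappa^2/(8\|y\|^2)$.

\smallskip{\it The rate.} Suppose $H_v\geq\tau$ on $\Om^\perp$. The vector
$\zeta$ is in the domains of $K_u$, $K_v$ and $P_v$. Hence
$\zeta'=(1+K_u)^{1/2}\zeta$ is in the domains of $K_v^{1/2}$ and $P_v^{1/2}$.
Let $E$ be the spectral projection of $P_v$ for $[0,e^{-j/2}]$. Lemma 1(b) gives
$\|E\zeta'\|\leq Ce^{-\gamma j/2}$, while
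$$\|(1-E)\Gamma^j\zeta'\|^2\leq e^{j/2}\|P_v^{1/2}\Gamma^j\zeta'\|^2
=e^{-j/2}\|P_v^{1/2}\zeta'\|^2 .$$
So $\ev{\zeta',\Gamma^j\zeta'}$ is summable in $j$. The sums in (\ref{sN}) thus
have norm at most $C\sqrt j$, and the last claim follows. \qed

\sub{2.3 Return to the vacuum}

\stmt{Lemma 3}{There are constants $C_2$ and $\gamma>0$ such that, for every
$\Lambda\geq1$ and every admissible $\rho$, there is an admissible $\rho'$
unitarily equivalent to $\rho$ with
\begin{gather*}
\|\theta'\|_+\leq C_2\Lambda^{-\gamma}\|\theta\|_+,\qquad
\ev P_{\rho'}\leq\ev P_\rho+\Lambda\|\theta\|^2,\\
\ev K_{\rho'}^{1/2}\leq\ev K_\rho^{1/2}
+2\big(\ev P_\rho+\Lambda\|\theta\|^2\big)^{1/2}.
\end{gather*}}

We first state what we need from \cite{CF}. Let $\NN$ be a von Neumann algebra
with a cyclic and separating unit vector $\Om_0$, inducing the state $\om_0$. Let
$F\geq0$ annihilate $\Om_0$, and suppose that
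$\NN_t=e^{itF}\NN e^{-itF}\subset\NN$ for $t\geq0$. Then $\NN_1\subset\NN$ is a
half-sided modular inclusion. Let $\psi$ be a unit vector with
$\ev F_\psi<\infty$ which induces a faithful state $\phi$ on $\NN$. Let
$w_s=(D\om_0:D\phi)_s\in\NN$ be the unitary Connes cocycle, and let $S(t)$ be the
relative entropy of $\phi$ with respect to $\om_0$ on $\NN_t$.

\begin{itemize}
\item[(i)] There is a number $R$ with $0\leq R\leq\ev F_\psi$ such that for all
real $s$
$$\ev F_{w_s\psi}=\ev F_\psi+(e^{2\pi s}-1)R .$$
This is \cite[Lemma 2]{CF}, which is stated there for the vector
$\Delta^{-is}w_s\psi$. We write $R(\psi,t)$ for the corresponding number for
$\NN_t$.
\item[(ii)] If $S(0)<\infty$, the vector $\hat\psi$ which represents $\phi$ in
the natural cone has $\ev F_{\hat\psi}<\infty$ and finite relative entropy on both
$\NN$ and $\NN'$ \cite[Lemma 3]{CF}.
\item[(iii)] For a vector $\hat\psi$ with these three finiteness properties,
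$2\pi R(\hat\psi,t)=-S'(t)$ wherever $S$ is differentiable
\cite[Corollary 1]{CF}.
\end{itemize}

We add two remarks. First, suppose instead that $e^{-itF}$ maps $\NN$ into itself
for $t\geq0$. Conjugation with an anti-unitary operator reverses the signs of
both $t$ and $s$. Hence (i) holds with $e^{-2\pi s}$ in place of $e^{2\pi s}$.

Second, $R$ depends only on $\phi$, and not on the finite-energy vector
representing it. To see this, let $w\in\NN$ be a unitary with
$\ev F_{w\psi}<\infty$, and put $x_r=w^*e^{irF}we^{-irF}\in\NN$ for $r>0$. Then
$$\ev{w\psi,e^{irF}w\psi}=\ev{\psi,e^{irF}\psi}+\phi(x_r)-1
+\ev{(x_r^*-1)\psi,(e^{irF}-1)\psi}.$$
Finite energy implies $\|(e^{\pm irF}-1)\psi\|=o(\sqrt r)$, and likewise for
$w\psi$. Since
$$\|(x_r^*-1)\psi\|\leq\|(e^{-irF}-1)w\psi\|+\|(e^{-irF}-1)\psi\|,$$
the last scalar product above is $o(r)$. Taking imaginary parts, we find
$$\ev F_{w\psi}-\ev F_\psi=\lim_{r\downarrow0}r^{-1}\,{\rm Im}\,\phi(x_r),$$
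which involves only $\phi$ and $w$.

In particular $R(\psi,t)=R(\hat\psi,t)$ for $t\geq0$. The function $S$ is
non-negative and decreasing, so $\int_0^1(-S')\,dt\leq S(0)$. By (ii) and (iii)
we conclude that, if $S(0)<\infty$,
\begin{equation}\label{R}
R(\psi,t)\leq S(0)/2\pi\qquad\hbox{for some }t\in(0,1).
\end{equation}

\smallskip{\it Proof of Lemma 3.} We purify
$\rho=\sum_{i=1}^dp_i|\xi_i\rangle\langle\xi_i|$ as follows. Let $\KK$ be a
separable infinite-dimensional Hilbert space, and let $\Psi\in\KK\otimes\KK$ be a
cyclic and separating unit vector for $\mathcal{B}(\KK)\otimes1$. Let
$v_1,\dots,v_d$ be isometries of $\KK$ with orthogonal ranges. Put
$$\NN=M\otimes\mathcal{B}(\KK)\otimes1,\qquad\Om_0=\Om\otimes\Psi,\qquad
\psi=\sum_i\sqrt{p_i}\;\xi_i\otimes(1\otimes v_i)\Psi .$$
The reduced density matrix of $\psi$ on $\HH$ is $\rho$. On $\NN$, the vector
$\psi$ induces the product of $\varphi$ with the state of $\Psi$. Hence the
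cocycles and relative entropies of $\NN$ and its translates are those of $M$ and
its translates. The statements above therefore apply to $\rho$, with $F=P$ and,
by the first remark, with $F=K$.

Choose $t$ as in (\ref{R}) for $F=P$, and let $\rho_t=e^{-itP}\rho\,e^{itP}$,
with restriction $\varphi_t$ to $M$. Put
$$\Lambda=e^{2\pi s},\qquad w=(D\om:D\varphi_t)_s\in M,\qquad
\rho'=e^{-iP}w\,\rho_t\,w^*e^{iP}.$$
The translations do not change $\ev P$. By (i), (\ref{R}) and (\ref{close}),
conjugation with $w$ increases $\ev P$ by at most $\Lambda\|\theta\|^2$. By the
first remark it does not increase $\ev K$. By Lemma 1(a), applied to $\psi$ and
to the subsequent purifications, each of the two translations increases
$\ev K^{1/2}$ by at most the current value of $\ev P^{1/2}$. This proves the two
energy bounds.

It remains to compute the deviation. For $x\in M$ and $t\geq0$, (\ref{bor}) gives
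$$\Delta^{iz}e^{itP}x\Om=\exp(ite^{-2\pi z}P)\,\Delta^{iz}x\Om\qquad(z\in\RR).$$
Both sides continue analytically to $-\frac12\leq{\rm Im}\,z\leq0$. At $z=-i/4$
we obtain
$$\Delta^{1/4}e^{itP}x\Om=e^{-tP}\Delta^{1/4}x\Om .$$
So translation by $t$ applies $e^{-tP}$ to the deviation. Next,
$w^*xw=\sigma_s^{\varphi_t}(\sigma_{-s}(x))$, so conjugation with $w$ turns
$\varphi_t$ into $\varphi_t\circ\sigma_{-s}$. It therefore applies $\Delta^{is}$
to the deviation. All three steps preserve faithfulness on $M$. By (\ref{bor}),
$$\theta'=e^{-P}\Delta^{is}e^{-tP}\theta=\Delta^{is}e^{-rP}\theta,\qquad
r=\Lambda+t\in[\Lambda,2\Lambda].$$
The factor $e^{-rP_v}$ is a contraction commuting with $G_u$. Hence
$\|\theta'\|\leq\|e^{-rP_u}\theta\|$, and by (\ref{bor}) and Lemma 1(a),
\begin{align*}
\|K_u^{1/2}\theta'\|
&\leq\Lambda^{-1/2}\big(\|K_u^{1/2}\theta\|+r\|P_u^{1/2}e^{-rP_u}\theta\|\big)\\
&\leq\Lambda^{-1/2}\|\theta\|_++\sqrt2\,\|e^{-rP_u/2}\theta\| .
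\end{align*}
Lemma 1(b), applied to $G_u$ on $\Om^\perp$, now bounds $\|\theta'\|_+$ by
$C_2\Lambda^{-\gamma}\|\theta\|_+$. \qed

\sub{2.4 Proof of the Theorem}

Fix $a\geq1$. Choose, in this order, $\Lambda\geq1$, $\delta>0$ and
$N\geq C_0a$ such that
\begin{equation}\label{par}
C_2\Lambda^{-\gamma}e^{\lambda a}\leq\tfrac12,\qquad
2e^{\lambda a}\delta=\min(\delta_0,\Lambda^{-1/2}),\qquad s_N\leq\delta .
\end{equation}
Let $\rho$ be admissible with $\|\theta\|_+\leq\delta$. Lemma 2 applies and gives
a state whose deviation is at most $2e^{\lambda a}\delta\leq\Lambda^{-1/2}$.
Lemma 3 then brings the deviation back to at most $\delta$, and raises $\ev P$ by
at most $1$. So this cycle can be repeated any number of times.

Start from the vacuum and perform $n\geq e^N$ cycles. Put $C_1=C_0+1$. Each cycle
raises the entropy by at least $c_0a$ and $\ev P$ by at most $C_1a$. Thus
$\ev P\leq C_1an$ throughout, and each cycle raises $\ev K^{1/2}$ by at most
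$$(C_0ae^N)^{1/2}+2(C_1an)^{1/2}\leq3(C_1an)^{1/2}.$$
The final state therefore satisfies
$$S\geq c_0an,\qquad\ev P\leq C_1an,\qquad\ev K\leq9C_1an^3 .$$
A dilatation multiplies $\ev P$ by $n$ and divides $\ev K$ by $n$. It yields a
state with the same entropy and with $\ev H\leq5C_1an^2$. By Gibbs' variational
inequality,
$$\log Z(\beta)\geq S-\beta\ev H\geq an\,(c_0-5C_1\beta n).$$
Take for $n$ the integer part of $c_0/(10C_1\beta)$. Whenever this is at least
$e^N$, we obtain
\begin{equation}\label{final}
\beta\log Z(\beta)\geq\frac{c_0^2}{40\,C_1}\;a .
\end{equation}
The constants $c_0$ and $C_1$ do not depend on $a$, and $a$ was arbitrary. This
proves (\ref{qual}).

If also $H_v\geq\tau$ on $\Om^\perp$, the last statement of Lemma 2 allows us to
satisfy (\ref{par}) with $\Lambda$, $\delta^{-1}$ and $N$ all at most $e^{Ca}$.
For a sufficiently small constant $c'$ and all small $\beta$, the choice
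$a=c'\log\log\beta^{-1}$ then meets the condition $n\geq e^N$. Now (\ref{final})
gives (\ref{quant}). \qed

\sub{2.5 Proof of the Corollaries}

We use three standard facts about a net $A$. The vacuum is cyclic and separating
for every $A(I)$, and Haag duality $A(I)'=A(I')$ holds on the cylinder
\cite{BGL,KL}. The $G_u$-invariant elements of $A(I_u\times I_v)$ do not depend
on $I_u$ and form a M\"obius covariant net on the circle, and likewise for $G_v$
\cite{R2}. Finally, such nets on the circle are additive with respect to open
coverings \cite{FJ}.

Let $X$ be the von Neumann algebra generated by all chiral observables. Every
light ray meets every Cauchy surface. So if double-cones $I_i$ cover a Cauchy
surface, their sides cover both circles, and chiral additivity gives
\begin{equation}\label{cover}
X\subset\bigvee_iA(I_i).
\end{equation}
Define the coset algebras
$$A^c(I)=A(I)\cap X' .$$
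They are isotonous, and they are covariant because $X$ is $G$-invariant. Since
$G$ acts transitively on double-cones, either all of them are trivial or none is.

\stmt{Lemma 4}{If the coset algebras are non-trivial, then
$\HH^c=\overline{A^c(V_+)\Om}$ is $G$-invariant, and $A^c(V_+)$ acts on it as a
light-cone algebra. Both $H_u$ and $H_v$ are injective on
$\HH^c\ominus\CC\Om$.}

{\it Proof.} For $t\geq0$ the unitaries $e^{itP_u}$, $e^{itP_v}$, $e^{-itK_u}$,
$e^{-itK_v}$ map $\HH^c$ into itself. Their generators are positive, so by
analyticity they do so for all real $t$. These groups generate $G$.

The first two properties of a light-cone algebra are clear. For the third, take
a self-adjoint non-scalar element of $A^c(I)$ with $\bar I\subset V_+$. Average it
over $G$ with a smooth approximate unit of sufficiently small support. The result
is a smooth non-scalar element of $A^c(V_+)$, and it remains non-scalar on
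$\HH^c$ because $\Om$ is separating.

Let $E$ be the projection onto $\ker H_u$. This space consists of the
$G_u$-invariant vectors, and it is also the fixed space of the dilatations of
$u$. These dilatations preserve $A^c(V_+)$. For $x\in A^c(V_+)$, a weak limit
point of the averages of $x$ over them is thus an element $y\in A^c(V_+)$ with
$y\Om=Ex\Om$.

For $g\in G_u$ near the identity, $y$ and $U(g)yU(g)^*$ lie in a common local
algebra and agree on $\Om$, so they are equal. Hence $y$ is chiral, and
$y\in X\cap X'$. In particular $y$ commutes with $e^{itH}y^*e^{-itH}$, which gives
$$\ev{y\Om,e^{-itH}y\Om}=\ev{y^*\Om,e^{itH}y^*\Om}.$$
Positivity of $H$ forces $Hy\Om=0$, so $y\Om$ is $G$-invariant. Therefore
$E\HH^c=\CC\Om$. The same argument applies to $H_v$. \qed

\medskip
Suppose now that the coset algebras are non-trivial, and that $0$ is isolated in
the spectrum of $H_u$. By Lemma 4, $H_u$ has a positive lower bound on
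$\HH^c\ominus\CC\Om$, and $H_v$ is injective there. The Theorem applies to
$\HH^c$, and the trace over $\HH$ is at least the trace over $\HH^c$. So
(\ref{qual}) holds. The roles of $u$ and $v$ may be exchanged, and if $0$ is
isolated in both spectra, (\ref{quant}) holds.

Under the hypotheses of Corollary 2 the coset algebras must therefore be trivial,
which is its first assertion. Let the double-cones $I_i$ cover a Cauchy surface,
and let $x$ commute with all $A(I_i)$. Then $x\in A(I_1')$ by Haag duality, and
$x\in X'$ by (\ref{cover}). So $x\in A^c(I_1')=\CC1$. This proves Corollary 2.
\qed

\medskip
For Corollary 1 it remains to see that $B(O)\neq\CC1$ makes the coset non-trivial.
After an isometry, $O$ is the domain of dependence of a disc in the hyperbolic
plane of time zero. A geodesic of this plane misses the disc if its end points
bound a sufficiently short boundary arc. The domains of dependence of the two
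half-planes are then complementary wedges. One of them contains $O$, and the
other meets the boundary in the double-cone $I$ based on the arc. Hence $B(O)$ is
contained in $A(I')$ and commutes with $A(I)$.

Such double-cones $I$ cover the time-zero circle. By (\ref{cover}), $B(O)$
commutes with $X$, so that $B(O)\subset A^c(I')$. On $AdS_{1,2}$ proper, $0$ is
isolated in the spectra of both $H_u$ and $H_v$. All assertions of Corollary 1
follow. \qed

\section{Speculations}

The bound (\ref{quant}) settles the comparison with Cardy's law, but we do not
expect it to be sharp. A free bulk field has $\log Z(\beta)$ of order
$\beta^{-2}$. One logarithm in (\ref{quant}) comes from the factor
$e^{\lambda a}$ in Lemma 2, which ignores the approximate independence of the
operations (\ref{kick}). The other reflects that we use only one operation per
curvature radius along the horizon of the wedge. Whether a single bounded
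observable of fixed size forces the full bulk growth remains open.

On the covering space we needed $0$ to be isolated in the spectrum of $H_u$ or
$H_v$. The proof uses this only on $\HH^c$, and only for the contraction in
Lemma 3. We have not excluded a coset with Cardy growth in which both spectra
accumulate at $0$.

We have proved nothing new for $AdS_{1,s}$ with $s\geq3$, and a heuristic count
suggests that the method stops there. The cross-section of the horizon is a
hyperbolic space of dimension $s-1$, and a ball of radius $\log\beta^{-1}$ in it
is accessible at temperature $\beta^{-1}$. For $s\geq3$ this ball has volume of
order $\beta^{-(s-2)}$. Together with $\beta^{-1}$ cycles one obtains
$\beta^{-(s-1)}$, which is just the growth of an ordinary boundary theory. Only
for $s=2$ does the ball contribute an extra logarithm. In higher dimensions one
would have to derive independence below the curvature radius from locality above
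it.

Finally, one may ask for a converse. Compactly localized bulk observables lie in
the coset of the chiral observables, and the Theorem shows that a non-trivial
coset with a twist gap exceeds the boundary count of states. It would be
interesting to know whether such a coset, given the trace class condition, always
contains observables localized in a bulk double-cone.

\end{document}
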